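# Subdivided acyclic digraphs have linear oriented Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $n$-vertex digraph obtained from an acyclic digraph by subdividing each arc at least once is contained in every tournament on $Cn$ vertices, where $C$ is absolute. For the 1-subdivision of a $k$-vertex acyclic digraph, $(1+\varepsilon)n+C_\varepsilon k$ vertices suffice. In particular, the 1-subdivision of the transitive tournament on $k$ vertices has oriented Ramsey number $(\tfrac12+o(1))k^2$. These results answer questions of Kim, Lee and Seo and of Draganić, Munhá Correia, Sudakov and Yuster.

## 1. Introduction

Digraphs have no loops or parallel arcs. The *oriented Ramsey number* $\vec r(H)$ of an acyclic digraph $H$ is the least $N$ such that every $N$-vertex tournament contains $H$. Subdividing an arc replaces it by a directed path. In the *1-subdivision*, every arc becomes a path of length two.

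Alon [1] proved that graphs in which every edge has been subdivided have linear Ramsey numbers. Kim, Lee and Seo [10] asked whether the analogue holds for oriented Ramsey numbers. The best previous results that I know of are the following.

* Let $H_k$ be the 1-subdivision of the transitive tournament on $k$ vertices. Girão, Popielarz and Snyder [8] proved $\vec r(H_k)=O(k^2\log^3k)$, and Kim, Lee and Seo [10] proved $O(k^2\log\log k)$. Draganić, Munhá Correia, Sudakov and Yuster [5] proved $\vec r(H_k)\le(2+o(1))k^2$ and asked whether the truth is $k^2/2+o(k^2)$.
* The bound of [5] applies to the 1-subdivision of any $k$-vertex acyclic digraph, but it can be quadratic in the order of that subdivision.
* Bradač, Morawski, Sudakov and Wigderson [4] proved a linear bound for digraphs of bounded degree and bounded graded bandwidth. Subdivisions need have neither property.

Sparsity alone does not give a linear bound. Fox, He and Wigderson [7] constructed $n$-vertex acyclic digraphs of maximum degree $\Delta$ with $\vec r(H)\ge n^{\Omega(\Delta^{2/3}/\log^{5/3}\Delta)}$.

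We answer both questions.

**Theorem 1.** There is an absolute constant $C$ such that $\vec r(H)\le Cn$ for every $n$-vertex digraph $H$ obtained from an acyclic digraph by subdividing each arc at least once.

**Theorem 2.** For every $0<\varepsilon\le1/2$ there is $C_\varepsilon\le\varepsilon^{-O(1)}$ with the following property. If $H$ has $n$ vertices and is the 1-subdivision of a $k$-vertex acyclic digraph $D$, then
$$\vec r(H)\le(1+\varepsilon)n+C_\varepsilon k.$$

**Corollary 3.** If the average degree of $D$ tends to infinity, then $\vec r(H)=(1+o(1))n$. Moreover, $\vec r(H_k)=k^2/2+O(k^{2-\alpha})$ for an absolute constant $\alpha>0$.

Section 7 shows that a term linear in $k$ is necessary in Theorem 2.

**Method.** We order the tournament by *weighted* out-degree. Brouwer's theorem supplies weights for which randomly placed branch vertices can be connected without overloading any vertex in expectation (Section 3). We then round this fractional solution.

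The main difficulty is that a branch vertex of high degree competes for middle vertices at unboundedly many scales. We therefore reduce the number of candidate positions in stages. A resolvent inequality, (7) below, prevents conflicts from different stages from accumulating.

Lemma 5 is a weighted form of an observation in [5]. Lemma 6 is an existential version of the partial resampling criterion of Harris and Srinivasan [9]. Repeated sparsification by the local lemma, and giving smaller sets priority, are ideas I know from work on fair allocation [6, 2]. Apart from the theorems of Brouwer and Hall and the bounded differences inequality, the proof is self-contained.

## 2. A fractional statement

For a tournament $T$ on a vertex set $V$, put $S(u,v)=N^+(u)\cap N^-(v)$. The *mass* of a nonnegative vector $x\in\mathbb R^V$ is $|x|=\sum_wx(w)$. Inequalities between vectors, or between a vector and a number, are coordinatewise. All implicit constants are absolute.

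**Proposition 4.** Let $0<\varepsilon\le1/10$ and $1/4\le\mu\le1$. There is $L\le\varepsilon^{-O(1)}$ such that the following holds. Let $D$ be an acyclic digraph with $k$ vertices and $m$ arcs, and suppose
$$|V|\ge m/\mu+10\varepsilon m+5Lk.$$
Then there are an injection $\phi:V(D)\to V$ and, for each arc $e=ij$, a nonnegative vector $x_e$ supported on $S(\phi(i),\phi(j))\setminus\phi(V(D))$, such that
$$|x_e|\ge1-\varepsilon\quad\text{for all }e,\qquad \sum_ex_e\le\mu+\varepsilon.$$

*Deduction of the results.* The supports belonging to any set $F$ of arcs cover at least $|F|(1-\varepsilon)/(\mu+\varepsilon)$ vertices.

With $\mu=1-2\varepsilon$, Hall's theorem gives each arc its own middle vertex. Rescaling $\varepsilon$ proves Theorem 2. Corollary 3 follows, taking $\varepsilon$ to be a small negative power of $k$ for its second assertion.

With $\varepsilon=1/10$ and $\mu=1/3$, Hall's theorem gives each arc two private middle vertices. These are adjacent in $T$, so we may realise each arc by a path of length two or three, as we choose. In the setting of Theorem 1, declare some subdivision vertices to be branch vertices so that all remaining paths have length two or three. The resulting acyclic digraph has at most $n$ vertices and at most $n$ arcs. Theorem 1 follows. ∎

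We now fix parameters for the proof of Proposition 4. Let $\eta_0$ be a sufficiently small multiple of $\varepsilon^3$, with $1/\eta_0$ a power of two. For $c\ge0$ put
$$\eta_{c+1}=\eta_c^{1000},\qquad \ell_c=\eta_c^{-3},\qquad\beta_c=\eta_c^{20},\qquad R_c=\eta_c^{-30}.$$
Let $L$ be a sufficiently large fixed power of $1/\eta_0$. Label $V(D)=[k]$ so that $i<j$ for every arc $ij$. Let $d_i$ be the total degree of $i$, and put
$$b_i=\varepsilon d_i+L,\qquad b=\sum_ib_i=2\varepsilon m+Lk.$$
Then $|V|\ge(m+b)/\mu+b$.

## 3. Choosing the weights

For $\theta\in[0,1]^V$ write $\theta(X)=\sum_{w\in X}\theta_w$, and define
$$\theta^+(u)=\theta(N^+(u)),\qquad \rho(u,v)=\theta(S(u,v))+\theta(S(v,u)),$$
$$x_{uv}(w)=\frac{\theta_w\,\mathbf 1[w\in S(u,v)]}{\max\{1,\theta(S(u,v))\}}.$$

**Lemma 5.** For every $u$ and $r\ge0$, we have $\theta(\{v:\rho(u,v)\le r\})\le4r+3$.

*Proof.* Let $X$ be the part of this set in $N^+(u)$, and let $M=\theta(X)$. Then
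$$\sum_{v\in X}\theta_v\,\theta(N^-(v)\cap X)\ge(M^2-M)/2.$$
Since $N^-(v)\cap X\subseteq S(u,v)$, the left side is at most $Mr$. Hence $M\le2r+1$. The part in $N^-(u)$ is symmetric, and $\theta_u\le1$. ∎

Let $Y=\{u:\theta_u>1/2\}$. The *size* $t(u,v)$ is the largest power of two not exceeding $\max\{1,\rho(u,v)/2-1\}$. Thus $\rho(u,v)\le6t(u,v)$. By Lemma 5, the ball $B(u,t)=\{v\in Y:t(u,v)\le t\}$ satisfies
$$|B(u,t)|\le60t.\tag{1}$$

Call $(u,v)\in Y^2$ *admissible* if $\theta^+(u)+1\ge\theta^+(v)$. We always have
$$\theta^+(u)-\theta^+(v)\le\theta(S(u,v))-\theta(S(v,u))+1.$$
An admissible pair therefore has $\theta(S(u,v))\ge\rho(u,v)/2-1$, and so
$$x_{uv}\le1/t(u,v),\qquad |x_{uv}|=1\ \text{ if }t(u,v)\ge2.\tag{2}$$

**Placing the branch vertices.** For each $u$, spread mass $\max\{0,2\theta_u-1\}$ uniformly over $[\theta^+(u),\theta^+(u)+1]$. Sweep the real line from right to left. Give the first $b_1$ units of mass to $1$, the next $b_2$ units to $2$, and so on, stopping if the mass runs out. Let $b_iP_i(u)$ be the mass of $u$ given to $i$.

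When a given total has been swept, the amount swept from each $u$ is uniquely determined, because these amounts are monotone in the sweep position. By compactness, $P_i$ is thus continuous in $\theta$. Also $|P_i|\le1$ and $\sum_iP_i\le1/L$. If $i<j$ and $P_i(u)P_j(v)>0$, then $(u,v)$ is admissible.

**The fixed point.** Fix a continuous $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,6]$ and to $0$ on $[7,\infty)$. Define
$$\begin{aligned}\mathcal L(\theta)={}&\sum_{ij\in A(D)}\sum_{u,v}P_i(u)P_j(v)\,x_{uv}\\&+\sum_i\sum_{\substack{c\ge1\\R_c\le b_i}}\frac1{\beta_c}\sum_{u,v}2P_i(u)\theta_v\,\chi\!\left(\frac{\rho(u,v)R_c}{b_i}\right)(x_{uv}+x_{vu}).\end{aligned}$$
This vector is continuous in $\theta$. Lemma 5 gives
$$|\mathcal L(\theta)|\le m+124\,b\sum_{c\ge1}\frac1{\beta_cR_c}\le m+b.$$

Apply Brouwer's theorem to the map $\theta\mapsto\theta+\mu-\mathcal L(\theta)$, with each coordinate truncated to $[0,1]$. From now on $\theta$ is a fixed point. If $\mathcal L(\theta)(w)>\mu$, then $\theta_w=0$, which forces $\mathcal L(\theta)(w)=0$, a contradiction. Hence
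$$\mathcal L(\theta)\le\mu.\tag{3}$$
If $\mathcal L(\theta)(w)<\mu$, then $\theta_w=1$. So at least $|V|-(m+b)/\mu\ge b$ vertices have weight $1$, and every $P_i$ is a probability distribution.

## 4. Two probabilistic lemmas

Consider finitely many independent random variables with finite ranges, and fix $\lambda>1$. A *term* is a nonnegative function $f$ of a specified set of these variables. Write $f\ni\xi$ if $\xi$ belongs to that set. If the set has $r$ elements, put $\bar f=\lambda^r\,\mathbb Ef$.

A *test* is a finite sum $X$ of terms, together with a *slack* $\sigma_X>0$. Put $\bar X=\sum_{f\text{ in }X}\bar f$. An outcome *passes* the test if $X<\bar X+\sigma_X$. The *charge* that a family of tests places on a variable $\xi$ is
$$\sum_X\ \sum_{f\text{ in }X,\ f\ni\xi}\bar f/\sigma_X.$$

**Lemma 6.** If a finite family of tests places charge at most $1-1/\lambda$ on every variable, then some outcome passes all the tests.

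*Proof.* Regard terms of different tests as distinct, and identify each test with its set of terms. Put $M_X=\bar X+\sigma_X$. For a set $\mathcal G$ of terms, let
$$\Pi(\mathcal G)=\mathbb E\prod_X\Big(1-\frac1{M_X}\sum_{f\in\mathcal G\cap X}f\Big)_+.$$
This can only increase when terms are removed. We prove by induction on $|\mathcal G|$ that
$$\Pi(\mathcal G-f)-\Pi(\mathcal G)\le\frac{\bar f}{M_X}\,\Pi(\mathcal G\setminus X)\qquad(f\in\mathcal G\cap X).\tag{4}$$

First suppose that (4) holds for a set $\mathcal G$ and all its subsets. Telescoping over the terms of $X$ gives
$$\Pi(\mathcal G)\ge(\sigma_X/M_X)\,\Pi(\mathcal G\setminus X).\tag{5}$$
The right side of (4) is therefore at most $(\bar f/\sigma_X)\Pi(\mathcal G)$. Telescoping over the terms containing a given variable now shows that removing all of them increases $\Pi$ by a factor of at most $\lambda$.

For the induction step, obtain $\mathcal G'$ from $\mathcal G\setminus X$ by removing all terms that share a variable with $f$. By monotonicity and independence, the left side of (4) is at most $(\mathbb Ef/M_X)\Pi(\mathcal G')$. Apply the preceding paragraph to the smaller set $\mathcal G\setminus X$, once for each variable of $f$. This proves (4).

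Finally, (5) shows that $\Pi$ is positive on the set of all terms. ∎

By "the test $X<\tau$" we mean the test $X$ with slack $\tau/2$. We use this phrase only when $\bar X\le\tau/2$, so passing does imply $X<\tau$.

The next lemma says that random vectors can be trimmed slightly so that their sum nowhere exceeds its expectation by much.

**Lemma 7.** Let $\eta>0$ be sufficiently small and $\lambda=1+\sqrt\eta$. Suppose we have finitely many *items*. Each item $f$ has a fixed weight $y_f>0$, a fixed size $t_f\ge1$, and a random vector $g_f\in[0,y_f/t_f]^V$ depending on one or two variables. Suppose
$$\bar g:=\lambda^2\sum_f\mathbb Eg_f\le4,\qquad\sum_{f\ni\xi}\frac{\mathbb E|g_f|}{t_f}\le\frac1\eta\quad\text{for every }\xi.$$
Then there is a family of tests, placing charge at most $\eta$ on each variable, with the following property. If an outcome passes them and satisfies $\sum_{f\ni\xi}g_f\le\eta$ for every $\xi$, then there are vectors $0\le g'_f\le g_f$ with
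$$|g_f-g_f'|\le\eta y_f,\qquad\sum_fg'_f\le\bar g+15\eta^{1/3}.$$

*Proof.* Order the items by nondecreasing size. For an interval $I$ of this order, put $\bar g_I=\lambda^2\sum_{f\in I}\mathbb Eg_f$. We use rounds $\gamma=\eta,\eta/2,\eta/4,\dots$, stopping once $\gamma<\min_fy_f/t_f$. In round $\gamma$ put
$$\delta=\gamma^{1/3},\qquad p=\lfloor\delta/(2\gamma)\rfloor.$$

*The tests.* For an item $e$, a coordinate $w$ and an integer $1\le j\le4/\delta+1$, let $I_j$ be the longest interval ending at $e$, possibly empty, with $\bar g_{I_j}(w)\le j\delta$. Put
$$Q_\gamma(e,w)=\sum_j\frac1{((j+1)\delta)^p}\sum_{f_1,\dots,f_p\in I_j}\ \prod_{a=1}^pg_{f_a}(w).$$
The inner sum is over ordered tuples for which $e,f_1,\dots,f_p$ have pairwise disjoint sets of variables. For every $\xi$ and $\gamma$ we use the test
$$\sum_{e\ni\xi}\frac1{t_e}\sum_wg_e(w)Q_\gamma(e,w)<\eta\gamma/2.\tag{6}$$

We have $(j/(j+1))^p\le\exp(-\gamma^{-1/4})$. Thus $\bar X\le\gamma^{-O(1)}\exp(-\gamma^{-1/4})$ for this test. The same bound holds for the charge that round $\gamma$ places on a variable through its occurrences in $e$.

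For an occurrence in some $f_a=f$, use $t_e\ge t_f$ and sum over $e$ first:
$$\sum_{f\ni\xi}\sum_w\mathbb Eg_f(w)\sum_{e:\,t_e\ge t_f}\frac{\lambda^2\,\mathbb Eg_e(w)}{t_e}\le\frac4\eta.$$
The other $p-1$ factors again give the bound $\gamma^{-O(1)}\exp(-\gamma^{-1/4})$. Summing over $\gamma$, the total charge is at most $\eta$.

*The trimming.* Fix an outcome as in the statement. At the start of round $\gamma$ we have a set $E_\gamma$ of unsettled items satisfying
$$\sum_{f\in E_\gamma,\ f\ni\xi}g_f\le\gamma\quad\text{for every }\xi.$$
Initially all items are unsettled. Call $w$ *crowded* for $e\in E_\gamma$ if some interval $I$ ending at $e$ has
$$\sum_{f\in I\cap E_\gamma}g_f(w)>\bar g_I(w)+3\delta.$$

In that case take $j=\lfloor\bar g_I(w)/\delta\rfloor+1$. Then $I\subseteq I_j$, and the displayed sum exceeds $(j+2)\delta$. Excluding any $2p$ variables removes at most $2p\gamma\le\delta$ from it. Choosing $f_1,\dots,f_p$ successively shows that $Q_\gamma(e,w)\ge1$.

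If $g_e$ has mass at most $\eta y_e$ on its crowded coordinates, delete those coordinates to obtain $g'_e$, and declare $e$ settled. By (6), the items containing $\xi$ that remain unsettled have $\sum y_e/t_e<\gamma/2$. So the next round can proceed, and eventually every item is settled.

Now fix $w$ and consider the items with $g'_f(w)>0$. Take the earliest round $\gamma$ in which one of them was settled, and among those settled in that round let $e$ be last in the order. All the items under consideration belong to $E_\gamma$, and $w$ is not crowded for $e$. So those in the initial interval $I$ ending at $e$ contribute at most $\bar g_I(w)+3\gamma^{1/3}$.

Remove $I$ and repeat. The rounds that occur are distinct, so the total is at most $\bar g(w)+3\sum_\gamma\gamma^{1/3}\le\bar g(w)+15\eta^{1/3}$. ∎

## 5. Reducing the number of options

### 5.1. Options and routes

At all times, each $i\in[k]$ has a finite probability space of *options*, each located at a vertex of $Y$. Initially the options are the vertices themselves, distributed according to $P_i$. We apply $t(\cdot,\cdot)$ and $B(\cdot,\cdot)$ to options through their locations. Expectations refer to independent choices of one option for each $i$.

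For each arc $e$, fix an end $i$ with the larger value of $b_i$. Call it the *hub* of $e$, and put $b_e=b_i$. Given options $u,v$ for the tail and head, $e$ has size $t(u,v)$. It is *far* if $t(u,v)>b_e/R_1$, and *near* otherwise.

We maintain nonnegative vectors called *routes*. Each is initially the vector $x_{uv}$ of its ordered pair, has the size of that pair, and can only decrease.

* There is a *far route* for each arc and each pair of options that makes it far. The *far load* is the sum, over arcs, of the expected far route, counting zero when the arc is near.
* An option $u$ of $i$ has a *near route* for every admissible pair $(u,v)$ or $(v,u)$ with $v\in Y$ and $t(u,v)\le b_i/R_1$. Such a route, of size $t$, is in *layer* $a\ge1$ if $R_a\le b_i/t<R_{a+1}$. The *load of layer* $a$ is the sum over $i$ of the expected sum of the layer-$a$ routes of its option.

Choose $c^*\ge1$ with $R_{c^*+1}>\max_ib_i$. We run stages $c=c^*,c^*-1,\dots,1$. In stage $c$ we discard a few options and then draw $\ell_c$ independent *samples* for each $i$. These samples become the new options, with the uniform distribution. Each inherits a location and its own copies of the routes, which we then trim.

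### 5.2. Measuring overlaps

Below, $s$ ranges over the powers of two in $[1,\max_ib_i]$. Put
$$\langle y,z\rangle_s=\frac1s\sum_wy(w)z(w),$$
with associated norm $\|\cdot\|_s$. For an option $u$ of $i$, let $z_{u,a,s}$ be the coordinatewise minimum of $1$ and the sum of the layer-$a$ routes of $u$ of size at most $s$. For a sample $q$ of stage $c$, we freeze $z_{q,c,s}$ at its value when $q$ is drawn.

Define
$$\nu=\nu_{i,a,s}=\begin{cases}\min\{1,b_i/(R_as)\}^{1/2}&\text{if }s>b_i/R_{a+1},\\0&\text{otherwise.}\end{cases}$$
By (1),
$$|z_{u,a,s}|\le120s\nu^2,\qquad\|z_{u,a,s}\|_s\le11\nu,\qquad\sum_s\nu_{i,a,s}=O(\log(1/\eta_a)).$$

Let $z^0_{u,a,s}$ be the same vector formed from untrimmed routes, and let $\bar z_{i,a,s}$ be its mean under the initial distribution $P_i$. By (3), $\sum_i\bar z_{i,a,s}\le\beta_a$. In particular, $\|\bar z_{i,a,s}\|_s\le11\nu\sqrt{\beta_a}$.

Define fixed matrices
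$$A_s=\sum_{i,a:\ \nu_{i,a,s}>0}\frac{\bar z_{i,a,s}\,\bar z_{i,a,s}^{\mathsf T}}{s\,\nu_{i,a,s}^2},\qquad G_s=(I-A_s)^{-1},$$
and write $[y,z]_s=\langle y,G_sz\rangle_s$. The row sums of $A_s$ are at most $120\sum_a\beta_a\le1/4$. Thus $G_s$ is symmetric and entrywise at least $I$. Its row sums and operator norm are at most $2$.

The reason for using $G_s$ is the following inequality. For nonnegative $y,z$ and $\bar z=\bar z_{i,a,s}$,
$$[y,\bar z]_s\,[\bar z,z]_s\le2\nu^2\,[y,z]_s.\tag{7}$$
So two vectors with small overlap cannot both have large overlap with the mean $\bar z$.

To prove (7), assume $\nu>0$. Put $h=\bar z/(\nu\sqrt s)$ and $G'=(I-A_s+hh^{\mathsf T})^{-1}$, which is entrywise nonnegative. The resolvent identity gives $G_s=G'+G'h(G_sh)^{\mathsf T}$. Since $h^{\mathsf T}h\le1/4$,
$$G_sh=(1+h^{\mathsf T}G_sh)\,G'h\le2G'h.$$
Hence $(G_sh)(G_sh)^{\mathsf T}\le2G_s$ entrywise, which gives (7).

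Write $c'\succ a$ if stage $c'$ has been completed, $c'>a$, and $c'\equiv a\pmod2$. With $q$ ranging over all samples of stage $c'$, put
$$Z_{c',s}=\sum_qz_{q,c',s},\qquad h_{c'}(i,a,s)=\max_q\,[\bar z_{i,a,s},z_{q,c',s}]_s.$$
The *overlap* of an option $u$ in layer $a$ is
$$\kappa_a(u)=\sum_s\sum_{c'\succ a}[z_{u,a,s},Z_{c',s}]_s.$$

### 5.3. The stages

We maintain the following statements before stage $c$. They will also hold, with $c=0$, after the last stage.

**(A)** The far load is at most $\mu+\beta_c$. For $1\le a\le c$, the load of layer $a$ is at most $\beta_a+\beta_c$. Every route has lost mass at most $\beta_c$.

**(B)** For each $i$, the expected sum of the reciprocal sizes of the far arcs at $i$ is at most $\beta_1+\beta_c$. For each $v\in Y$, the expected number of $i$ located at $v$ is at most $\beta_1+\beta_c$.

**(C)** For each $i$ and $1\le a\le c$, a random option $u$ of $i$ satisfies
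$$\sum_s\|\mathbb Ez^0_{u,a,s}-\bar z_{i,a,s}\|_s\le\beta_c.$$

**(D)** For the same $i,a,u$,
$$\mathbb E\min\{1,\kappa_a(u)\}\le\beta_c+\sum_s\sum_{c'\succ a}h_{c'}(i,a,s).$$

**(E)** Every sample $q$ of a completed stage $c'$ has $\kappa_{c'}(q)\le\eta_{c'}^3$.

Initially (A) follows from (3), and (C)–(E) are trivial. The second part of (B) follows from $\sum_iP_i\le1/L$. For the first part, (1) shows that the expected number of arcs of size $t$ at $i$ is at most
$$\min\{d_i,60t/L\}\le\sqrt{60td_i/L}.$$
Far arcs at $i$ have $t>\varepsilon d_i/R_1$. Dividing by $t$ and summing over powers of two gives $O(\sqrt{R_1/(\varepsilon L)})\le\beta_1$.

We now perform stage $c$. Write
$$\eta=\eta_c,\quad\ell=\eta^{-3},\quad\beta=\eta^{20},\quad\lambda=1+\sqrt\eta,\quad\Lambda=\log(1/\eta).$$
Note that $c\le\Lambda$.

**Step 1: discarding options.** Fix $i,s$, and abbreviate $h_{c'}=h_{c'}(i,c,s)$ for $c'\succ c$. Cauchy–Schwarz gives $h_{c'}=O(\nu\sqrt\beta)$. If $q$ attains the maximum defining $h_{c'}$, then (7) and (E) give
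$$h_{c'}\sum_{c''\succ c'}h_{c''}\le2\nu^2\sum_{c''\succ c'}[z_{q,c',s},Z_{c'',s}]_s\le2\nu^2\eta_{c'}^3.$$
Thus $M=\sum_{c'\succ c}h_{c'}$ satisfies
$$M^2\le O(\nu\sqrt\beta)\,M+4\nu^2\sum_{c'>c}\eta_{c'}^3.$$
It follows that $M=O(\nu\sqrt\beta)$, however many stages have been completed.

By (D), $\mathbb E\min\{1,\kappa_c(u)\}=O(\Lambda\eta^{10})$. Discard the options with $\kappa_c(u)>\eta^3$. For each $i$ these have probability at most $\eta^6$. Renormalise the distributions.

This ensures (E) for the present stage. It multiplies the bounds on expectations in (A) and (B) by $1+O(\eta^6)$, and adds $O(\Lambda\eta^6)$ to the bounds in (C) and (D).

**Step 2: sampling.** The samples are the independent variables for Lemma 6. Since layer $c$ has load at most $3\beta$, every fixed nonnegative $y$ satisfies
$$\sum_q\mathbb E\,[y,z_{q,c,s}]_s\le6\ell\beta\,|y|/s=6\eta^{17}|y|/s,\tag{8}$$
where $q$ ranges over all samples of this stage. We impose five families of tests, all evaluated before any further trimming.

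**(T1) Tests for (B).** For each arc and each pair of samples making it far, with size $t$, form the term $1/(\ell^2t)$. The term is zero when the arc is near.

For each sample, test that the terms containing it sum to less than $\eta$. For each $i$, test the sum of the terms of arcs at $i$, with slack $\eta$. For each $v\in Y$, test $\ell^{-1}\sum_q\mathbf1[q\text{ is located at }v]$, with slack $\eta$.

The charge is $O(1/(\ell\eta))=O(\eta^2)$. Passing these tests increases the bounds in (B) by $O(\sqrt\eta)$.

**(T2) Loads.** Apply Lemma 7 separately to each of the following systems. To make sizes deterministic, use a separate item for each possible size, equal to zero when no route of that size is present.

* The far routes of all pairs of samples, multiplied by the weight $y_f=\ell^{-2}$. The hypotheses follow from (A), (B) and (T1).
* For each $a<c$, the layer-$a$ routes of all samples, multiplied by $y_f=\ell^{-1}$. By (1), the reciprocal sizes of one sample's routes in any layer $a\le c$ sum to $O(\Lambda)$. Together with (A), this gives the hypotheses.
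* The *light parts* of the layer-$c$ routes of all samples, with $y_f=1$. The light part of a size-$s$ route of $q$ is its restriction to $\{w:z_{q,c,s}(w)<\eta\}$. The rest is its *heavy part*. The light parts of one sample sum to less than $\eta$ at each coordinate, and $\bar g=O(\ell\beta)$.

The total charge is at most $(c+1)\eta$. The resulting trimming removes mass at most $\eta$ from each route. The load bounds in (A), other than that for layer $c$, increase by $O(\eta^{1/3})$. Moreover,
$$\text{the trimmed light parts of all samples of stage }c\text{ sum to }O(\eta_c^{1/3}).\tag{9}$$

**(T3) Averages.** For each $i$, consider the event that, for some $a<c$, one of the following holds:

* the sample mean of $\min\{1,\kappa_a\}$ differs from its expectation by more than $\eta^{1/8}$;
* the sample mean of $(z^0_{u,a,s})_s$ differs from its expectation by more than $\eta^{1/8}$ in the norm $\sum_s\|\cdot\|_s$.

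Each deviation has expectation $O(\Lambda/\sqrt\ell)$, and changing one sample changes it by $O(\Lambda/\ell)$. By the bounded differences inequality, the event has probability at most $2c\exp(-\Omega(\ell\eta^{1/4}/\Lambda^2))$.

Test that its indicator, a single term in $\ell$ variables, is less than $1$. Since $\lambda^\ell\le\exp(\ell\eta^{1/2})$, the charge is at most $\eta$.

**(T4) Overlaps within the stage.** For each sample $q$, test
$$\sum_s\sum_{q'\ne q}\langle z_{q,c,s},z_{q',c,s}\rangle_s<\eta^3.\tag{10}$$
By (8), $\bar X=O(\Lambda\eta^{17})$. By symmetry of the inner product, the charge is $O(\Lambda\eta^{14})$.

**(T5) Overlaps with other layers.** Test
$$\sum_{q\ne q'}[y,z_{q,c,s}]_s\,[y,z_{q',c,s}]_s<\eta^6\tag{11}$$
for each of the following choices of $s$ and $y$.

* (a) $y=(\ell\nu_{i,a,s})^{-1}\sum_uz_{u,a,s}$, where $a<c$, $a\equiv c\pmod2$, $\nu_{i,a,s}>0$, and $u$ ranges over the samples of $i$. Here $q,q'$ range only over samples of vertices other than $i$. Expanding the product gives terms in at most four variables.
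* (b) $y=z_{u,c',s}$, where $u$ is a sample of a stage $c'\succ c$. This vector is fixed, and $q,q'$ range over all samples of stage $c$.

By (8), $\bar X=O(\nu_{i,a,s}^2\eta^{34})$ in case (a), and $\bar X=O(\eta^{34})$ in case (b). So the charge on a sample through its occurrences inside $y$ is $O(\Lambda^2\eta^{28})$.

For its occurrences as $q$ or $q'$, first sum over the other member of the pair using (8). This bounds the charge by
$$O(\eta^{11})\Big(\sum_s\Big[\sum_i\sum_{a<c}\mathbb Ez_{u_i,a,s},\ \mathbb Ez_{q,c,s}\Big]_s+\mathbb E\kappa_c(q)\Big),$$
where $u_i$ is a random option of $i$. By (A), the double sum of vectors is at most $1$. The charge is therefore $O(\Lambda\eta^{11})$.

**Step 3: restoring the invariants.** The total charge is $O(\Lambda\eta)\le1-1/\lambda$. By Lemma 6, fix samples that pass every test, and trim as in (T2). Expanding a square and using (11) gives
$$\sum_q[y,z_{q,c,s}]_s\le\max_q\,[y,z_{q,c,s}]_s+\eta^3.\tag{12}$$
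In case (b), each summand is at most $\kappa_c(q)\le\eta^3$. Hence
$$[z_{u,c',s},Z_{c,s}]_s\le2\eta_c^3\quad\text{for every sample }u\text{ of a stage }c'\succ c.\tag{13}$$

By (T3), the left side of (C), for $a<c$, is now $O(\eta^{1/8})$.

It remains to consider (D). By (T3), the contribution of earlier stages has increased by $O(\eta^{1/8})$. If $a\equiv c\pmod2$, we must also add the mean of $\sum_s[z_{u,a,s},Z_{c,s}]_s$ over the new options $u$ of $i$. By (12), the inequality $z\le z^0$, and the new bound in (C), the samples of vertices other than $i$ contribute at most
$$\sum_sh_c(i,a,s)+O(\eta^{1/8}).$$

For the samples of $i$ itself, note that $a\le c-2$. So $\nu_{i,a,s}>0$ implies $s>b_i/R_{c-1}$, and then
$$\nu_{i,c,s}\le\sqrt{R_{c-1}/R_c}\le\eta^{14}.$$
By Cauchy–Schwarz, these samples contribute $O(\ell\Lambda\eta^{14})$.

Every error in this stage is thus $O(\eta^{1/8})$. Since
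$$\beta_c+O(\eta^{1/8})\le\eta^{1/50}=\beta_{c-1},$$
statements (A)–(E) hold for $c-1$. This completes the stage.

### 5.4. Separating the heavy parts

Every final option descends from one sample of each stage $c$, and uses that sample's layer-$c$ routes. From now on, the *routes of a sample* of stage $c$ are its layer-$c$ routes.

We trim these once more. Let $q$ be a sample of stage $c$. A size-$s$ route of $q$ loses coordinate $w$ if some other sample $q'$, of a stage $c'\equiv c\pmod2$, satisfies
$$\min\{z_{q,c,s}(w),z_{q',c',s}(w)\}\ge\eta_{\min\{c,c'\}}.$$
The route has entries at most $1/s$, so the mass it loses is at most
$$\sum_{q'\neq q}\eta_{\min\{c,c'\}}^{-2}\,\langle z_{q,c,s},z_{q',c',s}\rangle_s\le2\eta_c+2\sum_{1\le c'<c}\eta_{c'}=O(\eta_1).$$
Here we used (E) for $c'>c$, (10) for $c'=c$, and (13) for $c'<c$.

**Lemma 8.** For each $w\in V$ there are at most two samples, called the *owners* of $w$, such that the routes of all other samples, from all stages, have total value $O(\eta_1^{1/3})$ at $w$.

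*Proof.* The light parts are covered by (9). Fix a parity, and consider the samples from stages of that parity which retain a heavy part at $w$. For such a sample $q$, of stage $c$, let $s_q$ be the largest size of a route that does so. Put $\zeta_q=z_{q,c,s_q}(w)\ge\eta_c$.

Take two such samples $q,q'$, of stages $c,c'$. Applying the deletion rule to the one with the larger size gives
$$\min\{\zeta_q,\zeta_{q'}\}<\eta_{\min\{c,c'\}}.$$
So their stages are distinct. List these samples as $q_1,q_2,\dots$, with stages $c_1<c_2<\cdots$. For $j\ge2$, the same inequality gives $\zeta_{q_j}<\eta_{c_{j-1}}<1$.

The retained heavy parts of $q_j$ therefore total less than $\eta_{c_{j-1}}$ at $w$. These bounds sum to $O(\eta_1)$. Make $q_1$ an owner. ∎

## 6. The final choice

Put $\eta=\eta_0$ and $\lambda=1+\sqrt\eta$. Choose one of the remaining options $u_i$ for each $i$, independently, and let $\phi(i)$ be its location. If an arc $e$ is far, let $x_e$ be its far route. Otherwise let $x_e$ be the corresponding near route of its hub's option. We apply Lemma 6 a last time.

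**(F1)** For each $i$, test that the reciprocal sizes of the far arcs at $i$ sum to less than $\eta$. Also apply Lemma 7 to the far routes, with weight $1$. By (B), the charge is $O(\eta)$.

**(F2)** For each $i$, test that the number of $j\ne i$ with $t(u_i,u_j)<\eta^{-2}$ is less than $1$. By (1) and (B), the charge is $O(\beta_0\eta^{-2})$. Passing makes $\phi$ injective and gives every arc size at least $\eta^{-2}$.

**(F3)** For an arc $e$ with hub $i$ and a power of two $t\ge\eta^{-2}$, put $p=\eta t$ and
$$\omega_{e,t}=\mathbf1[e\text{ has size }t]\,\Big(x_e+\tfrac1t\mathbf 1_{B(u_i,t)}\Big).$$
Then $\omega_{e,t}\le2/t$ and $|\omega_{e,t}|\le61$. Test
$$\eta^{-p}\sum_{j_1,\dots,j_p}\ \prod_{a=1}^p\omega_{e,t}(\phi(j_a))<1,$$
where $j_1,\dots,j_p$ are distinct vertices of $D$ that are not ends of $e$. Any $p+1$ vertices contribute at most $3\eta$ to $\sum_j\omega_{e,t}(\phi(j))$. So passing implies
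$$\sum_{j\in[k]}\omega_{e,t}(\phi(j))\le4\eta.\tag{14}$$

To bound the charge in (F3), condition on the ends of $e$. By (B), summing over one index $j_a$ contributes a factor at most $122\lambda\beta_0/\eta\le\eta$. The expected number of arcs of size $t$ at a vertex is $O(t)$. Hence the charge on a variable through its occurrences as an end of $e$ is $\sum_tO(t\eta^{\eta t})$.

For its occurrences among the $j_a$, we claim that
$$\sum_e\mathbb E\,\omega_{e,t}\le O(t).$$
Far routes contribute $O(1)$ by (A). By (B), each near route is used at most once in expectation. Near routes therefore contribute $O(1)$ by Lemma 8, since an owner has at most $120t$ routes of size $t$. By (1) and (B), the ball indicators contribute at most $(60t)^2/t$. This proves the claim.

These occurrences thus have charge $\sum_tO(t^2\eta^{\eta t-2})$. Both sums are over $t\ge\eta^{-2}$ and are at most $\eta$.

The total charge is $O(\eta)\le1-1/\lambda$. Fix an outcome that passes all the tests, and trim the far routes as in Lemma 7. Their sum is now at most $\mu+O(\eta^{1/3})$.

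Next consider a near arc $e$ of size $t$ with hub $i$. By (14), at most $4\eta t$ arcs at $i$ have size at most $t$. Sum the routes of the near arcs with hub $i$ and size at most $t$. This sum exceeds $\sqrt\eta$ on at most $4\sqrt\eta\,t$ coordinates. Delete those coordinates from $x_e$, doing this simultaneously for all near arcs.

Each route loses mass at most $4\sqrt\eta$. Afterwards, the near routes used by any one hub sum to at most $\sqrt\eta$: at a given coordinate, consider the largest route that retains it. As $\phi$ is injective, no near route is used twice. By Lemma 8, all the near routes in use sum to at most $2\sqrt\eta+O(\eta_1^{1/3})$.

Finally, delete $\phi([k])$ from the support of every $x_e$. By (14), each loses mass at most $4\eta$. Every route in use originally had mass $1$, by (2) and (F2). We conclude that
$$|x_e|\ge1-O(\sqrt{\eta_0}),\qquad\sum_ex_e\le\mu+O(\eta_0^{1/3}).$$
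By the choice of $\eta_0$, this proves Proposition 4, and hence Theorems 1 and 2. ∎

## 7. Sharpness

**A term linear in $k$ is necessary.** Let $D$ be a chain of $q$ transitive triangles, with the sink of each identified with the source of the next. Then $k=2q+1$, and its 1-subdivision $H$ is a chain of $q$ copies of $H_3$. Let $T$ be a sequence of cyclic triangles, with all other arcs pointing forwards.

A copy of $H_3$ cannot fill two triangles of $T$. Indeed, the vertices in the first triangle would form a set closed under taking in-neighbours. So either that set contains a vertex with two out-neighbours in it, or its complement contains a vertex with two in-neighbours in the complement.

Given an embedding of $H$, order $V(H)$ by triangles, breaking ties topologically. The copies of $H_3$ occupy blocks of six consecutive positions, starting at $1,6,11,\dots$. Three consecutive starting positions cover all residues modulo $3$. Hence any three consecutive copies meet a triangle that is only partly filled. Such a triangle meets at most two copies. Thus $\vec r(H)\ge n+k/12-O(1)$.

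**Subdivision vertices cannot be given degree three.** Bradač, Morawski, Sudakov and Wigderson [3] showed that the $(1,2)$-subdivision of a transitive tournament has superpolynomial oriented Ramsey number. In that digraph each new vertex has one in-neighbour and two out-neighbours.
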